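\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\backslash}
\newcommand{\cpt}{\mathbf K}
\newcommand{\OOO}{\mathcal O}
\newcommand{\Ohat}{\widehat{\mathcal O}}
\newcommand{\AAA}{\mathcal A}
\newcommand{\BBB}{\mathcal B}
\newcommand{\EEE}{\mathcal E}
\newcommand{\HHH}{\mathcal H}
\newcommand{\sig}{\underline{r}}
\newcommand{\Pl}{\mu_{\mathrm{Pl}}}
\newcommand{\Htemp}{\widehat H_{\mathrm{temp}}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}

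\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[A short proof of limit multiplicities for $\SL_2(\OOO_F)$]
{A short proof of the limit multiplicity property for $\SL_2(\OOO_F)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Matz's theorem that the lattices $\SL_2(\OOO_F)$,
for number fields $F$ of a given signature, have the limit multiplicity
property. We obtain the same power saving, and use neither Arthur's trace
formula nor orbital integrals.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

Let $\Gamma$ be a lattice in a semisimple Lie group $H$. The discrete
spectrum of $L^2(\Gamma\bs H)$ is recorded by the measure
\[
 \mu_\Gamma=\frac1{\vol(\Gamma\bs H)}\sum_{\pi\in\widehat H}m_\Gamma(\pi)\,\delta_\pi
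\]
on the unitary dual $\widehat H$, where $m_\Gamma(\pi)$ is the multiplicity
of $\pi$ as a subrepresentation. The limit multiplicity problem is to decide
for which families of lattices $\mu_\Gamma$ approaches the Plancherel measure
$\Pl$.

For towers of uniform lattices the problem goes back to \cite{DGW78,De86}.
Congruence subgroups of $\SL_n$ over a fixed number field are treated in
\cite{FLM15,FL18}. For non-commensurable lattices, the related geometric
property of Benjamini--Schramm convergence was studied in \cite{Ra17,Fr21},
and it is now known for all sequences of pairwise non-conjugate congruence
lattices \cite{FHR26}. That property does not by itself control the continuous
spectrum of a non-uniform lattice. For the groups $\SL_2(\OOO_F)$ with varying
$F$, the problem was solved by Matz \cite{Ma19}. Our aim is to give a simpler
proof of her result.

We first recall the definition. Write $\Htemp$ for the tempered dual, and call
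a subset of $\widehat H$ bounded if its infinitesimal characters form a bounded
set. A family of lattices has the \emph{limit multiplicity property} if, as
$\Gamma$ leaves every finite subfamily,
\begin{enumerate}[label=(\Roman*)]
\item\label{I} $\mu_\Gamma(A)\to\Pl(A)$ for all bounded $A\subseteq\Htemp$
whose boundary in $\Htemp$ is $\Pl$-null;
\item\label{II} $\mu_\Gamma(A)\to0$ for all bounded
$A\subseteq\widehat H\smallsetminus\Htemp$.
\end{enumerate}

Fix $\sig=(r_1,r_2)$ with $d=r_1+2r_2\ge2$, and let $\F_{\sig}$ be the set of
number fields of signature $\sig$. For $F\in\F_{\sig}$ we identify
$F\otimes\R$ with $\R^{\sig}=\R^{r_1}\times\C^{r_2}$ and put
\[
 \Gamma_F=\{\pm1\}\bs\SL_2(\OOO_F)\subseteq H=\{\pm1\}\bs\SL_2(\R^{\sig}).
\]

\begin{theorem}[Matz]\label{thm:main}
The limit multiplicity property holds for $\{\Gamma_F\}_{F\in\F_{\sig}}$.
\end{theorem}

Let $\cpt_\infty=\SO(2)^{r_1}\times\SU(2)^{r_2}$, and let $\HHH(H)$ be the
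space of bi-$\cpt_\infty$-finite functions in $C_c^\infty(H)$. For
$h\in\HHH(H)$ put $\hat h(\pi)=\tr\pi(h)$, so that $\Pl(\hat h)=h(1)$.
Theorem~\ref{thm:main} will be deduced from its quantitative form.

\begin{theorem}[Matz]\label{thm:effective}
For all $h\in\HHH(H)$, $\eps>0$ and $F\in\F_{\sig}$,
\[
 |\mu_{\Gamma_F}(\hat h)-h(1)|\ll_{d,h,\eps}\vol(\Gamma_F\bs H)^{-\frac13+\eps}.
\]
\end{theorem}

The proof in \cite{Ma19} applies Arthur's trace formula over each $F$. It
requires a count of conjugacy classes, volumes of centralizers, orbital
integrals computed on the Bruhat--Tits tree, and a version of Arthur's
truncation estimates which is uniform in $F$. We need none of these. (An
analogue for $\GL(2)$ is also given in \cite{Ma19}; we do not discuss it.)

Here is an outline of our argument. Let $D$ be the absolute discriminant of
$F$. The space $X=\Gamma_F\bs H$ has volume $\asymp D^{3/2}$, so we may discard
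anything of size $D^{1+\eps}$. We write the cuspidal trace as the integral of a
non-negative function on $X$, and cut off the cusps at height about $D^{1/2}$.
Below the cut we use Parseval's identity. There the non-central elements are
handled by a direct count of matrix entries (Proposition~\ref{prop:geom}), and
the Eisenstein series by the Maass--Selberg relation
(Proposition~\ref{prop:cont}). Above the cut, the mean value theorem suffices
(Proposition~\ref{prop:cusp}). Each of the three error terms is bounded
separately, so no exact formula and no cancellation between them is needed.

Several of the ideas have earlier sources. Integrating the spectral expansion
over only part of the quotient is the partial trace method of Miller
\cite{Mi01}. Counting matrices in Siegel domains was used for the present
lattices by Raimbault \cite{Ra17}, following Bianchi, and gave a saving there
in degree at most $3$; see also \cite{FL16} for such estimates over a fixed
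field. Section~\ref{sec:cusp} quantifies the classical argument for the decay
of cusp forms. As in \cite{Ma19}, the continuous spectrum is finally controlled
by logarithmic derivatives of Hecke $L$-functions.

The passage from Theorem~\ref{thm:effective} to Theorem~\ref{thm:main} is an
instance of Sauvageot's density principle \cite{Sa97}. A gap in its original
proof, noticed by Nelson and Venkatesh, is addressed in \cite{Ta25}. For our
group a short direct argument is available, and we include it in
Section~\ref{sec:proof}.

\section{Preliminaries}

Implied constants may depend on $\sig$, $\eps$ and the test function, but never
on $F$.

\subsection{Volumes and regulators}
Let $h_F$ and $R_F$ be the class number and the regulator of $F$. We use the
classical estimates
\begin{equation}\label{eq:classical}
 V:=\vol(X)\asymp D^{3/2},\qquad h_FR_F\ll D^{1/2+\eps}.
\end{equation}
The first holds because $V$ is a fixed multiple of $D^{3/2}\zeta_F(2)$
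\cite[\S7]{Bo81}. The second is the easy half of the Brauer--Siegel theorem
\cite[Ch.~XVI, \S1]{La94}. By Hermite's theorem, $V\to\infty$ as $F$ leaves
every finite subset of $\F_{\sig}$.

\subsection{Measures and heights}
Let $G=\SL(2)$, with upper triangular subgroup $B$. Let $\A$ be the adele ring
of $F$, let $\Ohat=\prod_{v<\infty}\OOO_v$, and let
$|\cdot|=\prod_v|\cdot|_v$ be the idele norm. Put $\cpt_f=G(\Ohat)$ and
$\cpt=\cpt_\infty\cpt_f$. By strong approximation,
$X=G(F)\bs G(\A)/\cpt_f$. We choose Haar measures on $\A$, $\A^\times$ and
$G(\A)$ whose archimedean factors do not depend on $F$, and whose finite
factors give mass $1$ to $\Ohat$, $\Ohat^\times$ and $\cpt_f$. Then
$\vol(F\bs\A)\asymp D^{1/2}$, and the group of idele classes of norm one has
volume $\ll h_FR_F$.

Every $g\in G(\A)$ can be written as
\[
 g=n(u)m(y)k,\qquad
 n(u)=\begin{pmatrix}1&u\\0&1\end{pmatrix},\quad
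 m(y)=\begin{pmatrix}y&0\\0&y^{-1}\end{pmatrix},\quad k\in\cpt.
\]
Its \emph{height} $\hgt(g)=|y|$ is the reciprocal of the adelic norm of its
bottom row. In these coordinates $dg$ is a fixed multiple of
$|y|^{-2}du\,d^\times y\,dk$. Thus, if $\Psi\ge0$ is a function on
$B(F)\bs G(\A)/\cpt$ with $\int_{F\bs\A}\Psi(n(u)m(y))\,du\le\psi(|y|)$,
unfolding gives
\begin{equation}\label{eq:unfold}
 \int_X\sum_{\delta\in B(F)\bs G(F)}\Psi(\delta x)\,dx
 \ll h_FR_F\int_0^\infty\frac{\psi(r)}{r^2}\,\frac{dr}r.
\end{equation}

For $x\in G(\R^{\sig})$, the lattice $\OOO_F^2x$ has rank $2d$ and covolume
$\asymp D$. By Minkowski's theorem it contains a vector $\xi x\ne0$ of length
$\ll D^{1/(2d)}$. Choosing $\delta\in G(F)$ with bottom row $\xi$, we see that
\begin{equation}\label{eq:minkowski}
 \text{for every $x\in G(\A)$ there is $\delta\in G(F)$ with }
 \hgt(\delta x)\gg D^{-1/2}.
\end{equation}

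\subsection{Lattice points}\label{sec:lattice}
We use two facts about a lattice $L\subseteq\R^n$. First, if all non-zero
vectors of the dual lattice have length at least $\lambda$, then $L$ has
covering radius $\ll_n1/\lambda$ (the transference theorem, see \cite{Ba93}).
Second, if $r$ is at least the covering radius, then any ball of radius $r$
contains $\ll_nr^n/\vol(\R^n/L)$ points of $L$. Indeed, the Voronoi cells of
these points lie in a ball of radius $2r$.

\begin{lemma}\label{lem:lattice}
Let $\BBB=\BBB_\infty\times\Ohat$, where $\BBB_\infty\subseteq\R^{\sig}$ is a
fixed ball about $0$. Let $z\in\A^\times$.
\begin{enumerate}[label=(\alph*)]
\item Any translate of $\BBB$ contains $\ll1+|z|^{-1}$ points of $zF$. The set
$zF^\times\cap\BBB$ is empty unless $|z|\ll1$, and so has $\ll|z|^{-1}$
elements.
\item If $|z|\gg D^{-1}$, then $zF\cap\BBB$ has $\ll D^{1/2}$ elements.
\item Every class in $\A/zF$ contains an element $u$ with $u_f\in\Ohat$ and
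$\|u_\infty\|\ll(D|z|)^{1/d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The points of $zF$ with finite part in $\Ohat$ project bijectively onto the
lattice $L=z_\infty\mathfrak a\subseteq\R^{\sig}$, where
$\mathfrak a=F\cap z_f^{-1}\Ohat$ is a fractional ideal of norm $|z_f|$. The
covolume of $L$ is $\asymp D^{1/2}|z|$. A non-zero $\xi\in L$ has
$\prod_{v|\infty}|\xi_v|_v\ge|z|$, hence length $\gg|z|^{1/d}$. This gives (a).

The dual of $L$ under the trace form is
$z_\infty^{-1}\mathfrak a^{-1}\mathfrak d^{-1}$, where $\mathfrak d$ is the
different. By the same reasoning its non-zero vectors have length
$\gg(D|z|)^{-1/d}$. So $L$ has covering radius $\ll(D|z|)^{1/d}$. This gives
(c), because $F$ is dense in the finite adeles. In (b) we may enlarge
$\BBB_\infty$ to a ball of radius $\asymp(D|z|)^{1/d}$ exceeding the covering
radius. That ball contains $\ll D|z|/(D^{1/2}|z|)=D^{1/2}$ points of $L$.
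\end{proof}

\subsection{Test functions and truncation}\label{sec:test}
By the Dixmier--Malliavin theorem \cite{DM78}, any $h\in C_c^\infty(H)$ is a
finite sum of convolutions $f_1*f_2^*$ with $f_i\in C_c^\infty(H)$, where
$f^*(g)=\overline{f(g^{-1})}$. If $h\in\HHH(H)$, we can project the $f_i$ on
the left to finitely many $\cpt_\infty$-types. By polarization, it suffices to
prove Theorem~\ref{thm:effective} for
\[
 h=f*f^*,\qquad f\in C_c^\infty(H)\text{ left $\cpt_\infty$-finite}.
\]
Fix such an $f$. For $x\in X$ define $k_x\in C_c^\infty(X)$ by
$k_x(x')=\sum_{\gamma\in\Gamma_F}\overline{f(x^{-1}\gamma x')}$. If $R$ is the
right regular representation, then
\begin{equation}\label{eq:kx}
 R(f)\varphi(x)=\langle\varphi,k_x\rangle,\qquad
 \|k_x\|^2=\sum_{\gamma\in\Gamma_F}h(x^{-1}\gamma x).
\end{equation}
Let $P$ be the orthogonal projection onto the cuspidal subspace of $L^2(X)$.
Summing $\|R(f)\varphi\|^2$ over an orthonormal basis of that subspace gives
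\begin{equation}\label{eq:trace}
 \tr\bigl(R(h)P\bigr)=\int_X\|Pk_x\|^2\,dx.
\end{equation}

Fix a compact neighbourhood $S$ of $\supp f$, and a compact
bi-$\cpt_\infty$-invariant set $\Omega\subseteq G(\R^{\sig})$ containing the
preimage of $SS^{-1}$. Fix $\BBB$ as in Lemma~\ref{lem:lattice}, containing the
entries and the traces of all elements of $\Omega\cpt_f$. The function
\[
 N(x)=\#\{\gamma\in G(F)\smallsetminus\{\pm1\}: x^{-1}\gamma x\in\Omega\cpt_f\}
\]
is defined on $G(F)\bs G(\A)/\cpt$, and \eqref{eq:kx} shows that
\begin{equation}\label{eq:diagonal}
 \|k_x\|^2=h(1)+O(N(x)).
\end{equation}
Finally, let $C\ge1$ be a sufficiently large constant, independent of $F$, and
put
\[
 T=CD^{1/2},\qquad
 X_T=\{x\in X:\hgt(\delta x)\le T\text{ for all }\delta\in G(F)\}.
\]

\section{The non-central contribution}

\begin{proposition}\label{prop:geom}
We have $\int_{X_T}N(x)\,dx\ll D^{1+\eps}$.
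\end{proposition}

Write an element of $G(F)$ of trace $\ell$ as
$\gamma=\left(\begin{smallmatrix}a&b\\c&\ell-a\end{smallmatrix}\right)$. For
$x=n(u)m(y)$ we have
\begin{equation}\label{eq:matrix}
 x^{-1}\gamma x=
 \begin{pmatrix}
 a-cu&y^{-2}\bigl(b+(2a-\ell)u-cu^2\bigr)\\
 y^2c&\ell-a+cu
 \end{pmatrix}.
\end{equation}
If $\gamma$ is counted by $N(x)$, these four entries lie in $\BBB$. So does
$\ell$, which therefore takes only $O(1)$ values by
Lemma~\ref{lem:lattice}(a).

Let $N'(x)$ be the number of $\gamma$ counted by $N(x)$ for which $c=0$ or
$\ell\ne\pm2$. This is a function on $B(F)\bs G(\A)/\cpt$.

\begin{lemma}\label{lem:average}
If $|y|\ge1/T$, then
$\int_{F\bs\A}N'(n(u)m(y))\,du\ll D^{1/2+\eps}|y|^2$.
\end{lemma}

\begin{proof}
We may fix $\ell\in\OOO_F$. Put $Q(\alpha)=\alpha^2-\ell\alpha+1$.

Suppose first that $c=0$. Then $a$ is one of the roots of $Q$. If $2a=\ell$,
then $b\neq0$ and $y^{-2}b\in\BBB$. This leaves $\ll|y|^2$ choices of $b$ by
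Lemma~\ref{lem:lattice}(a), and the contribution is $\ll D^{1/2}|y|^2$. If
$2a\ne\ell$, the sum over $b\in F$ and the integral over $F\bs\A$ combine to an
integral over $\A$, which is at most
$\vol\bigl((2a-\ell)^{-1}y^2\BBB\bigr)\ll|y|^2$.

Now let $c\ne0$, so that $\Delta=\ell^2-4\ne0$. The idele $z=y^2c$ lies in
$\BBB$, which leaves $\ll D^{1/2}$ choices of $c$ by
Lemma~\ref{lem:lattice}(b). Fix one of them. Then $\gamma$ is determined by
$a$. The sum over $a\in F$ and the integral over $u$ combine to an integral
over $\alpha=a-cu\in\A$. As the matrix \eqref{eq:matrix} has determinant $1$,
the product of its off-diagonal entries is $-Q(\alpha)$. So it suffices to
show that
\begin{equation}\label{eq:quadratic}
 \vol\{\alpha\in\BBB:Q(\alpha)\in z\BBB\}\ll D^\eps|z|=D^\eps|y|^2.
\end{equation}

We check this place by place. Let $v$ be finite. The two roots of $Q$ in
$\overline{F_v}$ are at distance $|\Delta|_v^{1/2}$, so $\alpha$ is at least
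that far from one of them. If $|Q(\alpha)|_v\le|z|_v$, then $\alpha$ is within
$|z|_v|\Delta|_v^{-1/2}$ of the other. Hence the local volume is at most
$2|z|_v|\Delta|_v^{-1/2}$. When $|z|_v=1$ the factor $2$ can be dropped, since
$\vol(\OOO_v)=1\le|\Delta|_v^{-1/2}$. At an archimedean place the same argument
gives $O(|z|_v|\Delta|_v^{-1/2})$. By the product formula for $\Delta$, the
volume in \eqref{eq:quadratic} is $\ll2^\nu|z|$, where $\nu$ is the number of
primes dividing the integral ideal defined by $z_f$. That ideal has norm
$|z_\infty|/|z|\ll T^2\ll D$. At most $d$ primes lie over each rational prime,
so $2^\nu\ll D^\eps$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:geom}]
We claim that for $x\in X_T$,
\[
 N(x)\le\sum_{\substack{\delta\in B(F)\bs G(F)\\1/T\le\hgt(\delta x)\le T}}N'(\delta x).
\]
Given $\gamma$ counted by $N(x)$, we must find $\delta$ with
$\hgt(\delta x)\ge1/T$ such that $\delta\gamma\delta^{-1}$ is counted by
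$N'(\delta x)$. If $\tr\gamma\ne\pm2$, take $\delta$ from
\eqref{eq:minkowski}. Otherwise choose $\delta$ with
$\delta\gamma\delta^{-1}=\pm n(b)$, where $b\ne0$, and write
$\delta x=n(u)m(y)k$. Then $y^{-2}b\in\BBB$, so $|y|\gg1$ by
Lemma~\ref{lem:lattice}(a). Since $C$ is large, the claim follows.

Now \eqref{eq:unfold}, Lemma~\ref{lem:average} and \eqref{eq:classical} give
\[
 \int_{X_T}N(x)\,dx\ll h_FR_F\,D^{1/2+\eps}\log T\ll D^{1+3\eps}.\qedhere
\]
\end{proof}

\section{The contribution of the cusps}\label{sec:cusp}

\begin{proposition}\label{prop:cusp}
We have $\int_{X\smallsetminus X_T}\bigl(1+\|Pk_x\|^2\bigr)\,dx\ll D^{1+\eps}$.
\end{proposition}

\begin{proof}
Let $x=n(u_0)m(y)k$ with $|y|>T$. We first apply Lemma~\ref{lem:lattice}(a) to
the entries of \eqref{eq:matrix}. Since $C$ is large, every $\gamma$ counted by
$N(x)$ has $c=0$. There are then $O(1)$ choices of $(\ell,a)$, and for each of
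them $\ll|y|^2$ choices of $b$. Thus $N(x)\ll|y|^2$.

Put $\eta=(D/|y|^2)^{1/d}\le C^{-2/d}$. For $u\in\A$ we have
$n(u)x=xk^{-1}n(y^{-2}u)k$, and changing $u$ by an element of $F$ does not
change this point of $X$. By Lemma~\ref{lem:lattice}(c) with $z=y^{-2}$, the
point equals $xg$ for some $g\in G(\R^{\sig})$ with $\|g-1\|\ll\eta$. The
function $f-f(g^{-1}\cdot)$ is supported in $S$, and is $O(\eta)$ by the mean
value theorem. Applying \eqref{eq:kx} with this function in place of $f$, we
get
\[
 \|k_x-k_{n(u)x}\|^2\ll\eta^2(1+N(x))\ll\eta^2|y|^2.
\]
If $\varphi$ is cuspidal, then
$\langle\varphi,k_{n(u)x}\rangle=R(f)\varphi(n(u)x)$ has mean zero over
$u\in F\bs\A$. So $\langle\varphi,k_x\rangle$ is the mean of
$\langle\varphi,k_x-k_{n(u)x}\rangle$, and hence
$\|Pk_x\|^2\ll\eta^2|y|^2$.

Every point of $X\smallsetminus X_T$ has a representative of height greater
than $T$. By \eqref{eq:unfold} and \eqref{eq:classical}, the integral in the
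proposition is therefore
\[
 \ll h_FR_FD^{1/2}\int_T^\infty\Bigl(r^{-2}+(D/r^2)^{2/d}\Bigr)\frac{dr}r
 \ll h_FR_FD^{1/2}\ll D^{1+\eps}.\qedhere
\]
\end{proof}

\section{The continuous contribution}

\subsection{Eisenstein series}
We recall three standard formulas; see \cite{GJ79} for the rank one theory and
\cite{MW95} for general groups.

Let $\chi$ run over the unitary characters of
$F^\times\R_{>0}\bs\A^\times/\Ohat^\times$, with $\R_{>0}$ embedded diagonally
at infinity. For $v\mid\infty$ put $d_v=[F_v:\R]$ and write
\[
 \chi_v(y)=\bigl(y/|y|_v^{1/d_v}\bigr)^{e_v}|y|_v^{i\tau_v},
\]
with $e_v\in\{0,1\}$ for real $v$ and $e_v\in\Z$ for complex $v$. The vector
$\tau=\tau(\chi)$ lies in $W=\{\tau\in\R^{r_1+r_2}:\sum_v d_v\tau_v=0\}$. Let
$\Lambda(s,\chi)=D^{s/2}\prod_{v\le\infty}L_v(s,\chi_v)$ be the completed Hecke
$L$-function.

Let $\AAA_\chi$ be the Hilbert space of functions $\phi$ on $G(\A)/\cpt_f$ with
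$\phi(n(u)m(y)g)=\chi(y)\phi(g)$. We take $\|\phi\|^2$ to be the integral of
$|\phi|^2\hgt^2$ over the part of $B(F)\bs G(\A)$ where $0\le\log\hgt\le1$.
Each $\cpt_\infty$-type occurs at most once in $\AAA_\chi$. Right translation
of the functions $\phi\hgt^{1+s}$ defines a representation $I_\chi(s,\cdot)$ of
$H$ on $\AAA_\chi$. For $\cpt_\infty$-finite $\phi$, the Eisenstein series
$E(x,\phi,s)$ is the continuation of
$\sum_{\delta\in B(F)\bs G(F)}(\phi\hgt^{1+s})(\delta x)$. It is regular on
$i\R$, and its constant term is $\phi\hgt^{1+s}+(M(s)\phi)\hgt^{1-s}$.

\emph{The intertwining operator.} Let $\phi\in\AAA_\chi$ be a unit vector of
$\cpt_\infty$-type $\bigotimes_v\sigma_v$. Then
\begin{equation}\label{eq:M}
 M(s)\phi=\frac{\Lambda(s,\chi)}{\Lambda(1+s,\chi)}
 \prod_{v\mid\infty}\prod_{j\in J_v}\frac{j-s-i\tau_v}{j+s+i\tau_v}\;\phi',
\end{equation}
where $\phi'\in\AAA_{\bar\chi}$ is a unit vector independent of $s$. Here
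$J_v=\{e_v+1,e_v+3,\dots,|k|-1\}$ if $v$ is real and $\sigma_v$ has weight $k$,
and $J_v=\{|e_v|/2+1,|e_v|/2+2,\dots,k/2\}$ if $v$ is complex and
$\dim\sigma_v=k+1$. For the local computations see \cite[\S3]{Wu16}.

\emph{Parseval's identity.} The discrete spectrum of $L^2(X)$ consists of the
cusp forms and the constants. For $\varphi\in C_c^\infty(X)$,
\begin{equation}\label{eq:parseval}
 \|\varphi\|^2=\|P\varphi\|^2+\frac1V\Bigl|\int_X\varphi\Bigr|^2
 +\frac1{4\pi}\sum_\chi\int_\R\sum_\phi
 |\langle E(\cdot,\phi,it),\varphi\rangle|^2\,dt,
\end{equation}
where $\phi$ runs over an orthonormal basis of $\AAA_\chi$ adapted to the
$\cpt_\infty$-types.

\emph{The Maass--Selberg relation.} Let $E^T$ be obtained from $E$ by
subtracting its constant term at heights greater than $T$. In particular
$E^T=E$ on $X_T$. For a $\cpt_\infty$-finite unit vector $\phi$ and real
$t\ne0$,
\begin{multline}\label{eq:MS}
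 \|E^T(\cdot,\phi,it)\|^2=2\log T-\langle M'(it)\phi,M(it)\phi\rangle\\
 +\frac{T^{2it}\langle M(-it)\phi,\phi\rangle-T^{-2it}\langle M(it)\phi,\phi\rangle}{2it}.
\end{multline}
This is valid for all $T>1$, whatever the field, because
$\hgt(g)\hgt(\delta g)\le1$ for $\delta\in G(F)\smallsetminus B(F)$.

\subsection{The estimate}
Let $\EEE(x)$ be the last term of \eqref{eq:parseval} for $\varphi=k_x$.

\begin{proposition}\label{prop:cont}
We have $\int_{X_T}\EEE(x)\,dx\ll h_FR_F\log D\ll D^{1/2+\eps}$.
\end{proposition}

We first bound a single Eisenstein series, and then count the characters.

\begin{lemma}\label{lem:eisenstein}
If $\phi\in\AAA_\chi$ is a unit vector of $\cpt_\infty$-type $\sigma$, then
\[
 \int_\R\int_{X_T}|E(x,\phi,it)|^2\,dx\,\frac{dt}{1+t^2}
 \ll_\sigma\log D+\log(2+\|\tau(\chi)\|).
\]
\end{lemma}

\begin{proof}
Put $\xi(s)=\Lambda(s,\chi)$ if $\chi\ne1$, and $\xi(s)=s(s-1)\Lambda(s,1)$ if
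$\chi=1$. This is an entire function of order one, whose zeros $\rho$ satisfy
$0<\Re\rho<1$. It equals $\overline{\xi(1-\bar s)}$ times a constant of modulus
one, and its Hadamard product gives
$\Re\frac{\xi'}\xi(s)=\sum_\rho\Re\frac1{s-\rho}$ \cite[Ch.~5]{IK04}. Put
\[
 p_\rho(t)=\Re\frac1{1+it-\rho}>0,\qquad
 w(t)=\sum_\rho p_\rho(t)=\Re\frac{\xi'}\xi(1+it).
\]
We apply the Poisson integral formula to each $p_\rho$. The Euler product and
Stirling's formula then give
\begin{equation}\label{eq:poisson}
 \int_\R\frac{w(t)}{1+t^2}\,dt=\pi\Re\frac{\xi'}\xi(2)
 \ll\log D+\log(2+\|\tau(\chi)\|).
\end{equation}

The functions $\Theta(t)=\xi(it)/\xi(1+it)$ and
$b_\rho(t)=\overline{(1+it-\rho)}/(1+it-\rho)$ have modulus one. Their
logarithmic derivatives are $-2iw$ and $-2ip_\rho$. Hence
$\Theta(t)/\Theta(t')=\prod_\rho b_\rho(t)/b_\rho(t')$, and
\begin{align*}
 |\Theta(t)-\Theta(t')|\le\sum_\rho|b_\rho(t)-b_\rho(t')|
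 &=2|t-t'|\sum_\rho\sqrt{p_\rho(t)p_\rho(t')}\\
 &\le|t-t'|\bigl(w(t)+w(t')\bigr).
\end{align*}
Apart from $\Theta$, formula \eqref{eq:M} has $O_\sigma(1)$ scalar factors,
including $\frac{s+1}{s-1}$ when $\chi=1$. On $i\R$ each has modulus one and
derivative bounded by $2$. So
\[
 \|M(it)\phi-M(it')\phi\|\ll_\sigma|t-t'|\bigl(1+w(t)+w(t')\bigr).
\]
We use this in \eqref{eq:MS}, once with $t'\to t$ and once with $t'=-t$. Since
$|T^{2it}-T^{-2it}|\le4|t|\log T$, we obtain
\[
 \int_{X_T}|E(x,\phi,it)|^2\,dx\ll_\sigma\log D+w(t)+w(-t).
\]
The lemma now follows from \eqref{eq:poisson}.
\end{proof}

\begin{lemma}\label{lem:characters}
The number of $\chi$ with given $(e_v)_v$, and with $\tau(\chi)$ in a given
unit ball of $W$, is $\ll h_FR_F$.
\end{lemma}

\begin{proof}
At most $h_F$ characters have the same archimedean component. Give $W$ the
inner product $\sum_vd_v\tau_v\tau_v'$. The vectors
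$(d_v^{-1}\log|\epsilon|_v)_v$, for $\epsilon\in\OOO_F^\times$, form a lattice
$U\subseteq W$ of covolume $\asymp R_F$. Since $\chi_\infty$ is trivial on
$\OOO_F^\times$, the vectors $\tau(\chi)$ with given $(e_v)_v$ lie in one coset
of $2\pi U^*$, where $U^*$ is the dual lattice.

By Lemma~\ref{lem:lattice}(a) with $z=1$, the lattice $U$ has $O(1)$ vectors of
length at most $1$. Considering multiples, we see that its non-zero vectors
have length $\gg1$. By \S\ref{sec:lattice}, $U^*$ has bounded covering radius,
and so has $\ll R_F$ points in any unit ball.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cont}]
By \eqref{eq:kx} we have
$\langle E(\cdot,\phi,it),k_x\rangle=E(x,I_\chi(it,f)\phi,it)$. Since $f$ is
left $\cpt_\infty$-finite, the image of $I_\chi(it,f)$ lies in the span of the
set $\Phi_\chi$ of basis vectors whose types belong to a fixed finite set. The
set $\Phi_\chi$ has $O(1)$ elements, and is empty unless all $e_v$ are $O(1)$.
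Thus
\[
 \EEE(x)\le\sum_\chi\int_\R\|I_\chi(it,f)\|^2
 \sum_{\phi\in\Phi_\chi}|E(x,\phi,it)|^2\,dt.
\]
Realized on $\cpt_\infty$, the operator $I_\chi(it,f)$ has as its kernel a
fixed multiple of
\[
 \int_{(\R^{\sig})^\times}\int_{\R^{\sig}}
 f(k^{-1}n(u)m(y)k')\,\chi_\infty(y)|y|^{it-1}\,du\,d^\times y.
\]
Integration by parts in $y$ shows that this decays rapidly in the vector
$(\tau_v+t)_v$. That vector has length $\asymp\|\tau\|+|t|$, because
$\tau\in W$. In particular,
$\|I_\chi(it,f)\|^2\ll(1+\|\tau\|)^{-d-1}(1+t^2)^{-1}$. As $\dim W<d$,
Lemmas~\ref{lem:eisenstein} and~\ref{lem:characters} give
\[
 \int_{X_T}\EEE(x)\,dx
 \ll\log D\sum_{\chi:\,\Phi_\chi\ne\emptyset}(1+\|\tau(\chi)\|)^{-d}
 \ll h_FR_F\log D.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:effective} and Theorem \ref{thm:main}}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:effective}]
Let $h=f*f^*$ as in \S\ref{sec:test}. Since $|\int_Xk_x|=|\int_Hf|$, formulas
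\eqref{eq:diagonal} and \eqref{eq:parseval} give
\[
 \|Pk_x\|^2-h(1)\ll N(x)+V^{-1}+\EEE(x).
\]
By Propositions~\ref{prop:geom} and~\ref{prop:cont}, the integral of the left
side over $X_T$ is $O(D^{1+\eps})$. By Proposition~\ref{prop:cusp}, so is its
integral over $X\smallsetminus X_T$. The constant functions contribute $O(1)$
to the discrete trace. Hence \eqref{eq:trace} gives
\[
 V\mu_{\Gamma_F}(\hat h)=Vh(1)+O(D^{1+\eps}).
\]
It remains to divide by $V\asymp D^{3/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use an approximation argument in the spirit of \cite{De86,Sa97}, one type at
a time. For an irreducible representation $\sigma$ of $\cpt_\infty/\{\pm1\}$,
let $\widehat H_\sigma$ be the open set of those $\pi\in\widehat H$ which
contain $\sigma$. Let $Y_\sigma=\widehat H_\sigma\cap\Htemp$. The following
facts can be read off from the unitary duals of $\SL_2(\R)$ and $\SL_2(\C)$;
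see \cite[Chs.~II, XVI]{Kn86} and \cite[\S7.6]{Fo95}.
\begin{enumerate}[label=(\roman*)]
\item The type $\sigma$ occurs at most once in each $\pi$. Bounded subsets of
$\widehat H_\sigma$ are relatively compact in $\widehat H_\sigma$, and any
bounded subset of $\widehat H$ is covered by finitely many
$\widehat H_\sigma$.
\item A non-tempered $\pi$ has a factor $\pi_v$ which is spherical with real
parameter in $(0,1]$, that is, a complementary series or the trivial
representation.
\item Every boundary point of $Y_\sigma$ in $\Htemp$ has a limit of discrete
series as a factor. So this boundary is $\Pl$-null.
\end{enumerate}

Choose a unit vector $\phi$ in $\sigma$, and let $e$ be the idempotent measure
$\dim\sigma\,\langle\phi,\sigma(k)\phi\rangle\,dk$ on $\cpt_\infty/\{\pm1\}$.
By (i), the projection $\pi(e)$ has rank one for $\pi\in\widehat H_\sigma$ and
vanishes otherwise. Thus $eC^*(H)e$ is a commutative $C^*$-algebra with
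spectrum $\widehat H_\sigma$. For $h\in e*C_c^\infty(H)*e\subseteq\HHH(H)$, the
function $\hat h$ vanishes off $\widehat H_\sigma$, and on $\widehat H_\sigma$
it is the Gelfand transform of $h$. These functions therefore form a dense
self-adjoint subalgebra of $C_0(\widehat H_\sigma)$.

Given $\psi\in C_c(\widehat H_\sigma)$, choose $\hat h_0\ge0$ in this algebra,
positive on $\supp\psi$. Approximating $\psi/\hat h_0$ uniformly, we find for
each $\eps>0$ an element $\hat h$ of the algebra with
$|\psi-\hat h\hat h_0|\le\eps\hat h_0$. Theorem~\ref{thm:effective}, applied to
$h*h_0$ and $h_0$, gives
$\limsup_F|\mu_{\Gamma_F}(\psi)-\Pl(\psi)|\le2\eps h_0(1)$. So
$\mu_{\Gamma_F}\to\Pl$ vaguely on each of the locally compact Hausdorff spaces
$\widehat H_\sigma$.

If $\sigma_v$ is trivial, the set of $\pi\in\widehat H_\sigma$ for which
$\pi_v$ has parameter in $[0,1]$ is closed in $\widehat H_\sigma$ and
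$\Pl$-null. By (i) and (ii), a bounded set of non-tempered representations is
covered by finitely many compact subsets of such sets. Vague convergence now
gives \ref{II}.

By \ref{II}, the restrictions of $\mu_{\Gamma_F}$ to the closed subset
$Y_\sigma$ of $\widehat H_\sigma$ also converge vaguely to $\Pl$. Let $A$ be as
in \ref{I}, and cover it by $Y_{\sigma_1},\dots,Y_{\sigma_n}$. Then $A$ is the
disjoint union of the sets
$A_i=(A\cap Y_{\sigma_i})\smallsetminus\bigcup_{j<i}Y_{\sigma_j}$. By (i) and
(iii), $A_i$ is relatively compact in $Y_{\sigma_i}$ and has $\Pl$-null
boundary there. Hence $\mu_{\Gamma_F}(A_i)\to\Pl(A_i)$ for each $i$, which
proves \ref{I}.
\end{proof}

\begin{thebibliography}{DGW78}

\bibitem[Ba93]{Ba93} W.~Banaszczyk, \emph{New bounds in some transference
theorems in the geometry of numbers}, Math. Ann. \textbf{296} (1993), 625--635.

\bibitem[Bo81]{Bo81} A.~Borel, \emph{Commensurability classes and volumes of
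hyperbolic $3$-manifolds}, Ann. Scuola Norm. Sup. Pisa (4) \textbf{8} (1981),
1--33.

\bibitem[DGW78]{DGW78} D.~DeGeorge and N.~Wallach, \emph{Limit formulas for
multiplicities in $L^2(\Gamma\bs G)$}, Ann. of Math. \textbf{107} (1978),
133--150.

\bibitem[De86]{De86} P.~Delorme, \emph{Formules limites et formules
asymptotiques pour les multiplicit\'es dans $L^2(G/\Gamma)$}, Duke Math. J.
\textbf{53} (1986), 691--731.

\bibitem[DM78]{DM78} J.~Dixmier and P.~Malliavin, \emph{Factorisations de
fonctions et de vecteurs ind\'efiniment diff\'erentiables}, Bull. Sci. Math.
\textbf{102} (1978).

\bibitem[FL16]{FL16} T.~Finis and E.~Lapid, \emph{On the continuity of the
geometric side of the trace formula}, Acta Math. Vietnam. \textbf{41} (2016);
arXiv:1512.08753.

\bibitem[FL18]{FL18} T.~Finis and E.~Lapid, \emph{An approximation principle
for congruence subgroups II: application to the limit multiplicity problem},
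Math. Z. \textbf{289} (2018).

\bibitem[FLM15]{FLM15} T.~Finis, E.~Lapid and W.~M\"uller, \emph{Limit
multiplicities for principal congruence subgroups of $\GL(n)$ and $\SL(n)$},
J. Inst. Math. Jussieu \textbf{14} (2015), 589--638.

\bibitem[Fo95]{Fo95} G.~Folland, \emph{A course in abstract harmonic analysis},
CRC Press, 1995.

\bibitem[Fr21]{Fr21} M.~Fraczyk, \emph{Strong limit multiplicity for arithmetic
hyperbolic surfaces and $3$-manifolds}, Invent. Math. \textbf{224} (2021);
arXiv:1612.05354.

\bibitem[FHR26]{FHR26} M.~Fraczyk, S.~Hurtado and J.~Raimbault,
\emph{Benjamini--Schramm convergence of arithmetic locally symmetric spaces},
arXiv:2602.01784.

\bibitem[GJ79]{GJ79} S.~Gelbart and H.~Jacquet, \emph{Forms of $\GL(2)$ from
the analytic point of view}, Proc. Sympos. Pure Math. \textbf{33}, Part 1,
Amer. Math. Soc., 1979, 213--251.

\bibitem[IK04]{IK04} H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory},
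Amer. Math. Soc., 2004.

\bibitem[Kn86]{Kn86} A.~Knapp, \emph{Representation theory of semisimple
groups}, Princeton Univ. Press, 1986.

\bibitem[La94]{La94} S.~Lang, \emph{Algebraic number theory}, 2nd ed.,
Springer, 1994.

\bibitem[Ma19]{Ma19} J.~Matz, \emph{Limit multiplicities for $\SL_2(\OOO_F)$ in
$\SL_2(\R^{r_1}\oplus\C^{r_2})$}, Groups Geom. Dyn. \textbf{13} (2019),
841--881; arXiv:1702.06170.

\bibitem[Mi01]{Mi01} S.~D.~Miller, \emph{On the existence and temperedness of
cusp forms for $\SL_3(\Z)$}, J. Reine Angew. Math. \textbf{533} (2001),
127--169.

\bibitem[MW95]{MW95} C.~M{\oe}glin and J.-L.~Waldspurger, \emph{Spectral
decomposition and Eisenstein series}, Cambridge Univ. Press, 1995.

\bibitem[Ra17]{Ra17} J.~Raimbault, \emph{On the convergence of arithmetic
orbifolds}, Ann. Inst. Fourier \textbf{67} (2017); arXiv:1311.5375.

\bibitem[Sa97]{Sa97} F.~Sauvageot, \emph{Principe de densit\'e pour les groupes
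r\'eductifs}, Compositio Math. \textbf{108} (1997), 151--184.

\bibitem[Ta25]{Ta25} Y.~Takanashi, \emph{A note on the Sauvageot density
principle}, arXiv:2503.17958.

\bibitem[Wu16]{Wu16} H.~Wu, \emph{A note on spectral analysis for $\GL_2$: I},
arXiv:1609.08742.

\end{thebibliography}

\end{document}
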